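\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hnp}{\mathcal{H}^{(r)}(n,p)}
\newcommand{\Hnq}{\mathcal{H}^{(r)}(n,q)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ee}{\mathrm{e}}

\title{Spanning structures in random hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Riordan, extended to $r$-uniform hypergraphs by Parczyk and Person, gives a general density condition under which the random hypergraph $\Hnp$ contains a prescribed spanning structure a.a.s. We give a short, self-contained proof. It stays in the binomial model, and it replaces the summation over isomorphism types of subhypergraphs, with its case analysis of isolated edges, by two evaluations of one generating function. For $r\ge3$ the same proof lowers the dependence on the maximum degree from $\Delta^4$ to $\Delta^2$.
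\end{abstract}

\maketitle

\section{Introduction}

A basic question about random graphs and hypergraphs is how dense they must be to contain a prescribed spanning structure; see~\cite{JLR} for background. Many answers are tailored to one structure, and comparatively few apply to a wide class at once.

We write $\Hnp$ for the random $r$-uniform hypergraph on $[n]=\{1,\dots,n\}$ in which the $r$-sets are edges independently with probability $p$. The uniformity $r\ge2$ is fixed, while $p$ and the $n$-vertex hypergraph $H$ that we look for vary along a sequence with $n\to\infty$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ along this sequence.

The aim of this note is a simple proof of one of the general answers, the main theorem of Parczyk and Person~\cite{PP} on the containment of a single spanning hypergraph.

\subsection{Single spanning structures}
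An early bound for arbitrary spanning graphs of small maximum degree is due to Alon and F\"uredi~\cite{AF}. Riordan~\cite{Riordan} found a condition that is sensitive to the local density of the graph, and used it to locate the thresholds for hypercubes and lattices. Parczyk and Person~\cite{PP} carried his result over to hypergraphs and applied it to Hamilton cycles and their powers, cubes, lattices and spheres.

To state it, let $\Delta(H)$ be the maximum vertex degree of $H$, let $e_H(v)$ be the largest number of edges of $H$ inside a set of $v$ vertices, and put
\[
\gamma(H)=\max_{r+1\le v\le n}\frac{e_H(v)}{v-2}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{PP}}]\label{thm:PP}
Fix $r\ge2$. Let $H$ be an $r$-uniform hypergraph with $n$ vertices, more than $n/r$ edges and maximum degree $\Delta$. If $p\binom nr\to\infty$ and $np^{\gamma(H)}\Delta^{-4}\to\infty$, then $\Hnp$ a.a.s.\ contains a copy of $H$.
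\end{theorem}

The spread method~\cite{FKNP,KNP,Spiro} has since given another route to results of this type. For bounded degrees it reaches structures that Theorem~\ref{thm:PP} misses; see Chen, Han and Luo~\cite{CHL} and Zhukovskii~\cite{Zhu}. These results, however, either assume bounded degrees or lose at least a constant factor $C$ in $p$. Such a loss changes $p^{\gamma(H)}$ by $C^{\gamma(H)}$, so they do not recover Theorem~\ref{thm:PP} when $\gamma(H)$ is unbounded, as it is for the hypercube. As far as we know, the only previous proof of the full statement is that of~\cite{Riordan,PP}. Its architecture is also kept in the refinement by Makai, Pasch, Petrova and Schiller~\cite{MPPS} for powers of cycles.

We prove the following slightly stronger statement.

\begin{theorem}\label{thm:main}
Fix $r\ge2$. Let $H$ be an $r$-uniform hypergraph with $n$ vertices and maximum degree $\Delta\ge2$. Put $\kappa=\Delta^4$ if $r=2$ and $\kappa=\Delta^2$ if $r\ge3$. If
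\begin{equation}\label{eq:hyp}
np^{\gamma(H)}\kappa^{-1}\to\infty,
\end{equation}
then $\Hnp$ a.a.s.\ contains a copy of $H$.
\end{theorem}

This implies Theorem~\ref{thm:PP}, because $\kappa\le\Delta^4$ and a hypergraph with more than $n/r$ edges has $\Delta\ge2$. The proof is in Section~\ref{sec:proof} and relies on no outside result beyond Chebyshev's inequality. Two consequences are given in Section~\ref{sec:app}.

\subsection{Comparison with earlier proofs}
The proof in~\cite{Riordan,PP} passes to the model with a fixed number of edges. It expands the second moment, through estimates for binomial coefficients, as a sum over the subhypergraphs of $H$, and then bounds this sum by four others in turn. The hardest step is the removal of isolated edges, which in~\cite[Lemma~2.3]{PP} is carried out for each isomorphism type of the remaining hypergraph and splits into four cases.

Our proof is also a second moment argument. It keeps two of Riordan's ideas: single edges in the overlap of two copies must be counted more precisely than larger components, and a sum over families of components is at most the exponential of a sum over single components. It differs in two ways.

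First, we weight the copies of $H$ instead of changing the model, so that the correlation of two copies is an explicit product. Weighting by an exponential in the number of edges goes back to Janson~\cite{Janson}. Addario-Berry, Angel, Lugosi, R\'acz and Schramm~\cite{AALRS} used it, as a likelihood ratio, for planted perfect matchings and spanning trees, and Lemma~\ref{lem:second} is a variant of their moment formula.

Second, and this is the main saving, we never remove the isolated edges. We view a permutation as a subset of $[n]^2$ and the overlap as the hypergraph that this subset induces in a product of $H$ with itself. The two-term inequality~\eqref{eq:two} then handles all components together, and one standard count of connected sets finishes the proof.

\subsection{Notation}
We write $e(H)$ for the number of edges of $H$, and $H[U]$ for the subhypergraph induced by a vertex set $U$. Two distinct vertices are \emph{neighbours} if some edge contains both; connectedness and components refer to this relation. If $H$ has vertex set $[n]$ and $\sigma$ is a permutation of $[n]$, then $\sigma H$ is the image of $H$ under $\sigma$. We put $(n)_v=n(n-1)\cdots(n-v+1)$. Implicit constants depend only on $r$, and $n$ is always assumed to be large.

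\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $H$ have vertex set $[n]$, and set $\gamma=\gamma(H)$, $m=e(H)$, $N=\binom nr$ and
\[
\alpha=\frac mN,\qquad \theta=\frac{1-p}{p},\qquad \lambda=\alpha\theta m,\qquad x=\frac{\ee^{2\alpha\theta}}{p}\ge1.
\]
For each $r$-set $f\subseteq[n]$ let $\xi_f=\theta$ if $f$ is an edge of $\Hnp$, and $\xi_f=-1$ otherwise. These variables are independent, with mean $0$ and variance $\theta$. For a permutation $\sigma$ of $[n]$ define
\[
Y_\sigma=\prod_{f\in E(\sigma H)}(1+\xi_f)\prod_{f\notin E(\sigma H)}(1-\alpha\xi_f),
\qquad\text{and let}\qquad Y=\frac1{n!}\sum_\sigma Y_\sigma .
\]
Then $\EE Y=1$, and $Y_\sigma=0$ unless $\sigma H\subseteq\Hnp$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\PP[\Hnp\text{ contains no copy of }H]\le\PP[Y=0]\le\EE Y^2-1 .
\end{equation}

Let $\pi$ be a uniformly random permutation of $[n]$, and let $J$ be the number of edges $f$ of $H$ with $\pi(f)\in E(H)$. We show that $\EE Y^2\le1+o(1)$ in three steps:
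\begin{enumerate}
\item $\EE Y^2\le \ee^{-\lambda}\,\EE x^J$, the gain $\ee^{-\lambda}$ being the purpose of the second product in $Y_\sigma$ (Lemma~\ref{lem:second});
\item $\EE x^J$ is bounded in terms of two values of a polynomial $W$ (Lemma~\ref{lem:expand});
\item only single edges contribute noticeably to $W$ (Lemma~\ref{lem:count}), whence $\EE x^J\le\ee^{\lambda+o(1)}$.
\end{enumerate}

We begin with the numerical consequences of~\eqref{eq:hyp}.

\begin{lemma}\label{lem:est}
We have $\alpha\theta=o(1)$, $\ \lambda=o(\sqrt n)$, $\ (x-1)\alpha m=\lambda+o(1)$ and $\kappa x^\gamma=o(n)$.
\end{lemma}

\begin{proof}
Two intersecting edges span between $r+1$ and $2r-1$ vertices, so $\gamma\ge2/(2r-3)$. Since $\kappa^{r-3/2}\ge\Delta^2$, condition~\eqref{eq:hyp} gives $1/p=o\big((n/\kappa)^{r-3/2}\big)=o(n^{r-3/2}\Delta^{-2})$. As $m\le\Delta n$ and $\alpha=O(\Delta n^{1-r})$, we obtain
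\[
\alpha\Delta/p=o(n^{-1/2})\qquad\text{and}\qquad \alpha m/p=o(n^{1/2}).
\]
The first two claims follow because $\theta\le1/p$. The third follows from
\[
(x-1)\alpha m-\lambda=(\ee^{2\alpha\theta}-1)\,\alpha m/p=o(n^{-1/2})\cdot o(n^{1/2}).
\]
Finally, $e_H(v)\le\Delta v/r$ gives $\gamma\le2\Delta$. Hence $\alpha\theta\gamma=o(1)$ and $x^\gamma=(1+o(1))p^{-\gamma}=o(n/\kappa)$.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\EE Y^2\le\ee^{-\lambda}\,\EE x^J$.
\end{lemma}

\begin{proof}
Suppose that $\sigma H$ and $\tau H$ have $j$ edges in common. Sort the $r$-sets by whether they lie in both, one or neither of these copies. By independence, and since $\alpha\theta\le1$,
\[
\EE[Y_\sigma Y_\tau]=(1+\theta)^j(1-\alpha\theta)^{2(m-j)}(1+\alpha^2\theta)^{N-2m+j}
\le p^{-j}\ee^{-2\alpha\theta(m-j)+\alpha^2\theta N}=\ee^{-\lambda}x^j .
\]
Now average over $\sigma$ and $\tau$. As $\tau^{-1}\sigma$ is uniform, $j$ is distributed as $J$.
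\end{proof}

Let $\Gamma$ be the $r$-uniform hypergraph on $[n]^2$ whose edges are the sets $\{(a_1,b_1),\dots,(a_r,b_r)\}$ for which both $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$ are edges of $H$. It has $r!\,m^2$ edges, and each vertex has at most $D=r^2\Delta^2$ neighbours. The random set $R=\{(a,\pi(a)):a\in[n]\}$ satisfies $J=e(\Gamma[R])$.

Call $C\subseteq[n]^2$ a \emph{cluster} if $|C|\ge r$ and $\Gamma[C]$ is connected. The clusters of size $r$ are thus the edges of $\Gamma$. Define
\[
w(C)=\begin{cases}x-1&\text{if }|C|=r,\\ x^{\gamma(|C|-2)}&\text{if }|C|>r,\end{cases}
\qquad\text{and}\qquad W(z)=\sum_{C\text{ cluster}}w(C)\,z^{|C|}.
\]

\begin{lemma}\label{lem:expand}
With $z_1=1/(n-\sqrt n)$ and $z_2=\ee^2/n$ we have $\EE x^J\le\ee^{W(z_1)}+\ee^{W(z_2)-\sqrt n}$.
\end{lemma}

\begin{proof}
We first claim that every set $S\subseteq[n]^2$ of size $v$ satisfies
\begin{equation}\label{eq:two}
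\PP[S\subseteq R]\le z_1^v+\ee^{-\sqrt n}z_2^v .
\end{equation}
Indeed, either the probability is $0$, or $v\le n$ and it equals $1/(n)_v$. If $v\le\sqrt n$, then $1/(n)_v\le z_1^v$. Otherwise $(n)_v\ge(n!)^{v/n}\ge(n/\ee)^v$ gives $1/(n)_v\le\ee^{-v}z_2^v\le\ee^{-\sqrt n}z_2^v$.

Next let $C$ be the vertex set of a component of $\Gamma[R]$ that has an edge. Then $C$ is a cluster, and $x^{e(\Gamma[C])}\le1+w(C)$. For $|C|=r$ this is an equality. For $|C|>r$ it holds because projection to the first coordinate embeds $\Gamma[C]$ into $H$, so that $e(\Gamma[C])\le\gamma(|C|-2)$. Multiplying over these components and expanding the product, we get
\[
x^J\le\sum_{\cC}\mathbf 1\big[\textstyle\bigcup\cC\subseteq R\big]\displaystyle\prod_{C\in\cC}w(C),
\]
where $\cC$ runs over all families of pairwise disjoint clusters, including the empty one. Take expectations and apply~\eqref{eq:two} with $v=\sum_{C\in\cC}|C|$. The lemma follows, since for $z\in\{z_1,z_2\}$
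\[
\sum_{\cC}\prod_{C\in\cC}w(C)z^{|C|}\le\prod_{C\text{ cluster}}\big(1+w(C)z^{|C|}\big)\le\ee^{W(z)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Uniformly for $0\le z\le\ee^2/n$ we have $W(z)\le\lambda(nz)^r+o(1)$.
\end{lemma}

\begin{proof}
Since $r!\,N\le n^r$, the clusters of size $r$ contribute
\[
(x-1)\,r!\,m^2z^r\le(x-1)\alpha m\,(nz)^r=\lambda(nz)^r+o(1)
\]
by Lemma~\ref{lem:est}.

We count the clusters $C$ of size $s>r$ by breadth-first search, using a fixed order on $[n]^2$. Start a list with the vertices of one edge of $\Gamma[C]$. For $i=1,2,\dots$, append those neighbours of the $i$th entry that lie in $C$ and are not yet listed, and record the pair $(i,k)$ when its $k$th neighbour in $\Gamma$ is appended. By connectedness all of $C$ is listed. So $C$ is determined by the first edge and a set of $s-r$ pairs from $[s]\times[D]$. Using $s^{s-r}/(s-r)!\le\ee^s$ and $r!\,m^2\le r^{2r}\Delta^2n^2$, we bound the number of these clusters by
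\[
r!\,m^2\binom{sD}{s-r}\le r!\,m^2\,\ee^sD^{s-r}\le n^2(\ee r^2)^s\Delta^{2(s-r+1)}\le n^2(\ee r^2)^s\kappa^{s-2}.
\]
The last step uses $s-r+1\le s-2$ if $r\ge3$, and $s-1\le2(s-2)$ if $r=2$. Hence all clusters of size greater than $r$ together contribute at most
\[
\sum_{s\ge3}(\ee^3r^2)^s\Big(\frac{\kappa x^\gamma}{n}\Big)^{s-2},
\]
and this geometric series is $o(1)$ by Lemma~\ref{lem:est}.
\end{proof}

It remains to combine the lemmas. We have $\lambda=o(\sqrt n)$, $(nz_1)^r=1+O(n^{-1/2})$ and $(nz_2)^r=\ee^{2r}$. So Lemma~\ref{lem:count} gives $W(z_1)\le\lambda+o(1)$ and $W(z_2)=o(\sqrt n)$. By Lemmas~\ref{lem:second} and~\ref{lem:expand}, and since $\lambda\ge0$,
\begin{equation}\label{eq:final}
\EE Y^2\le\ee^{-\lambda}\big(\ee^{\lambda+o(1)}+\ee^{o(\sqrt n)-\sqrt n}\big)=1+o(1).
\end{equation}
Together with~\eqref{eq:cheb} this proves Theorem~\ref{thm:main}.\qed

\section{Applications of Theorem~\ref{thm:main}}\label{sec:app}

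We record one consequence of the better exponent and one of the proof itself.

\subsection{Spheres}
Take a plane graph on $n$ vertices in which every face is bounded by a cycle of length $r\ge3$. Following~\cite{PP}, we call the hypergraph formed by the vertex sets of the faces a \emph{sphere}. The next corollary is proved there with $\Delta^{2r-4}$ in place of $\Delta^{r-2}$.

\begin{corollary}
Fix $r\ge3$ and let $S$ be an $r$-uniform sphere with $n$ vertices and maximum degree $\Delta$. If $p\,n^{(r-2)/2}\Delta^{-(r-2)}\to\infty$, then $\Hnp$ a.a.s.\ contains a copy of $S$.
\end{corollary}

\begin{proof}
Since $S$ is connected and $n>r$, we have $\Delta\ge2$. If $v>r$ vertices contain $t$ edges of $S$, then their incidence graph is planar and bipartite, so $rt\le2(v+t)-4$. Hence $\gamma(S)\le2/(r-2)$, and~\eqref{eq:hyp} holds.
\end{proof}

\subsection{Planted copies}
The variable $Y$ is a likelihood ratio, so~\eqref{eq:final} says more than that a copy exists. For planted perfect matchings and uniform spanning trees of $K_n$, statements of the following kind were proved in~\cite{AALRS}.

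\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, let $p<1$ and $q=p-(1-p)e(H)/\binom nr$. Then the total variation distance between $\Hnp$ and the union of $\Hnq$ with an independent, uniformly random copy of $H$ tends to $0$.
\end{corollary}

\begin{proof}
We have $q/p=1-\alpha\theta$ and $(1-q)/(1-p)=1+\alpha$; in particular $q\in[0,1]$ for large $n$. Thus $Y_\sigma$ is the density of $\sigma H\cup\Hnq$ with respect to $\Hnp$. The distance in question is therefore $\frac12\EE|Y-1|\le\frac12\sqrt{\Var Y}$, which is $o(1)$ by~\eqref{eq:final}.
\end{proof}

\section{Concluding remarks}

For graphs the factor $\Delta^4$ is used twice: in Lemma~\ref{lem:est}, to make $\lambda=o(\sqrt n)$, and in Lemma~\ref{lem:count}, for the clusters with three vertices. For $r\ge3$ both steps have room to spare, which is why $\Delta^2$ suffices. We do not know whether Theorem~\ref{thm:main} holds with $\kappa=\Delta^2$ for $r=2$ as well.

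\end{document}
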